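# Connected components of isoresidual fibers in positive genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gendron and Tahar proved that, in positive genus, every configuration of residues is realized in every connected component of every stratum of meromorphic differentials. We determine in how many ways it is realized, up to deformation. More precisely, we classify the connected components of all fibers of the residual map in genus $g\ge1$, with no genericity assumption on the residues. The non-hyperelliptic components are distinguished by the rotation number or by a parity. The hyperelliptic ones are distinguished by the action of the involution on the poles and, when there are exactly four simple poles, by a winding number.

## 1. Introduction

A meromorphic differential on a compact Riemann surface has two kinds of local invariants: the orders of its singularities and its residues. Gendron and Tahar [GT21] decided which collections of such invariants occur. We study the corresponding uniqueness question.

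> *When can two differentials with the same orders and residues be deformed into each other without changing these data?*

We answer it in every genus $g\ge1$. Genus zero is not treated.

### 1.1. Definitions and main results

Let $\mu=(a_1,\dots,a_n;-b_1,\dots,-b_p;-1^s)$ be a partition of $2g-2$, with $a_i\ge1$ and $b_j\ge2$. Zeros and poles are labelled. Let $r\in\mathbb C^p\times(\mathbb C^*)^s$ have sum zero. The *isoresidual fiber* $\mathcal F_r\subset\Omega\mathcal M_g(\mu)$ consists of the differentials with residues $r$. For $g\ge1$ it meets every component of the stratum [GT21, Theorem 1.1]. The components of $\mathcal F_0$ are known [Lee, LT], so we assume $r\neq0$.

The partition $\mu$ is of *even type* if all $a_i$ and $b_j$ are even; simple poles are allowed. The zeros are *symmetric* if $n=1$, or if $n=2$ and $a_1=a_2$. A differential is *hyperelliptic* if it is negated by an involution that has rational quotient and is transitive on the zeros.

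**Theorem 1.1.** *Let $g\ge1$ and $r\ne0$. Apart from the exceptions below, the non-hyperelliptic components of $\mathcal F_r$ are as follows.*

- *i) If $g=1$ and $s=0$, there is one for each rotation number, that is, for each divisor of $\gcd(a_1,\dots,a_n,b_1,\dots,b_p)$.*
- *ii) Otherwise, if $\mu$ is of even type, there are two, distinguished by parity.*
- *iii) In all other cases there is exactly one.*

*The exceptions occur when the zeros are symmetric and, up to reordering the poles, one of the following holds.*

- *a) $g=1$ and the poles are $(-b,-b)$ with $b\ge2$. There is no such component with rotation number $b$.*
- *b) $g=1$, the poles are $(-1^{2k})$ and $r$ is proportional to $(1^k,-1^k)$. There is no such component.*
- *c) $g=2$ with poles $(-1,-1)$; or $g=1$ with poles $(-2,-1,-1)$ and $r=(0,x,-x)$; or $g=1$ with poles $(-1^4)$ and $r=(x,-x,x',-x')$, where $x'\ne\pm x$. There is exactly one such component.*

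When the zeros are symmetric, a *profile* is an involution of the set of poles that preserves orders, negates residues, and fixes at most $2g+n$ poles, all of even order. Every hyperelliptic component has a profile.

**Theorem 1.2.** *Let $g\ge1$ and $r\ne0$. Each profile $\sigma$ belongs to exactly one hyperelliptic component of $\mathcal F_r$, unless $s=4$ and $\sigma$ fixes exactly $2g+n$ poles. In that case it belongs to exactly $\delta$ components, where*
$$\delta=\gcd\big(\{b_j+1:\sigma(j)=j\}\cup\{b_j:\sigma(j)\ne j\}\big),\qquad 1\le j\le p.$$

### 1.2. Consequences

Comparison with Boissy's list of the components of strata [Bo15] gives the following sharpening of [GT21, Theorem 1.1].

**Corollary 1.3.** *Let $g\ge1$ and $r\ne0$, and suppose that there is no profile. Then $\mathcal F_r$ meets each component of the stratum in a nonempty connected set, unless $\mu$ is of even type, $s>0$ and $p+s>2$. In that case the intersection has two components.*

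**Example 1.4.** Take $\mu=(10;-2^3;-1^4)$ and a profile fixing the three double poles. The quotient quadratic differentials are
$$c\,(\zeta-1)^9\zeta^{-2}\prod_{j=1}^3(\zeta-w_j)^{-3}\,d\zeta^2 .$$
The residues determine $c$ and $(w_1w_2w_3)^3$. This exhibits the $\delta=3$ components of Theorem 1.2.

### 1.3. Related work

Chen and Yu ask for the components of arbitrary isoresidual fibers in [CY, Problem 5.2]. In genus zero, the finite fibers are counted in [GT22, CP], and the components of generic fibers are classified in [CGPT].

In positive genus, the closest results are those of Lee [Lee] for $r=0$ and of Lee and Wong [LW]. The latter impose that the residues sum to zero on the parts of a partition of the poles, and otherwise let them vary. They find one hyperelliptic component for each profile. Theorem 1.2 shows that such a component can split when the residues are fixed. Chen, Mullane, Salter and Tahar [CMST] prove that the topology of $\mathcal F_r$ depends only on which partial sums of $r$ vanish.

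Lee's classification is an essential input to our proof. The method of degeneration follows [KZ, Bo15, Lee], and our trees are the decorated trees of [GT22]. The parity with simple poles and the winding number are adapted from [CGPT, LW]. Our computations with prongs are analogous to those of [Bo20].

### 1.4. Organization

Every component of $\mathcal F_r$ degenerates to a union of spheres carrying the residues, attached to a small residueless differential of genus $g$. Lee's theorem controls the small part. One of its handles lets us move a zero on the spheres and so rearrange them.

Section 2 sets up these degenerations, and Section 3 studies the rearrangements in genus zero. Sections 4 and 5 prove Theorems 1.1 and 1.2.

### 1.5. Conventions

A residue is the period of a small loop around the pole. Orders of poles are counted positively, and $\beta=s+\sum b_j$ is their sum. A *turn* is an angle of $2\pi$. A *prong* is a horizontal direction at a singularity.

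## 2. Toolbox

### 2.1. Invariants

The *index* of a smooth loop is the number of turns of its tangent. In genus one, the rotation number $\operatorname{rot}$ is the gcd of all the orders and of the indices of a symplectic basis of simple loops. It divides the index of every nonseparating simple loop.

Suppose that all zeros are even. The horizontal field defines a spin structure, which extends over the singularities of even order. Pair off the poles of odd order and join each pair by a tube. The spin structure extends over a tube in two ways. One of them can be chosen continuously once a prong is fixed at each end; at a simple pole the fixed residue serves this purpose. The *parity* is the Arf invariant of the result. For $\mu$ of even type it is locally constant on $\mathcal F_r$. We use two standard facts.

- **(P1)** Pinching loops of odd index preserves parity, which is additive over the resulting pieces.
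- **(P2)** Regluing along a simple loop of even index with one extra turn changes parity.

Hyperellipticity is a closed condition. It is also open in $\mathcal F_r$, because the involution acts by $-1$ on the tangent space $H^1(X,\text{zeros})$. The involution extends to limits of hyperelliptic differentials, with a quotient of arithmetic genus zero.

By [CMST], the residual map is a locally trivial fibration over the set of all $r$ with a given collection of vanishing partial sums. This set is connected and contains real points. The profiles and the exceptional cases depend only on this set, and the invariants are locally constant along it. **We therefore assume that $r$ is real.**

### 2.2. Residueless differentials

Let $\mathcal Z$ be the locus of residueless differentials in $\Omega\mathcal M_g(a_1,\dots,a_n;-\beta_1,\dots,-\beta_k)$, where $g\ge1$ and all $\beta_j\ge2$.

**Theorem 2.1** ([Lee], completed by [LT]; for $k=1$ see [Bo15]).

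1. *$\mathcal Z$ has one hyperelliptic component for each profile.*
2. *If $g\ge2$ and some order is odd, there is one non-hyperelliptic component. If all orders are even there are two, distinguished by parity, except that $(4;-2)$ and $(2,2;-2)$ have only one.*
3. *If $g=1$, there is one non-hyperelliptic component of rotation number $\rho$ for each common divisor $\rho$ of the orders, with these exceptions:*
   - *there is none for $(\rho;-\rho)$;*
   - *there is none if the zeros are symmetric and either all $\beta_j=2$ or $\sum\beta_j=2\rho$;*
   - *for $(12;-3^4)$ and $\rho=3$ there are two, exchanged by odd permutations of the poles.*

### 2.3. Forests and states

A differential with marked points, including all its zeros, is *real* if all periods between marked points are real. Its horizontal separatrices are finite *edges* or *half-lines*. They cut it into upper and lower half-planes and half-cylinders, which we call *pieces*. A pole of order $b\ge2$ owns $b-1$ upper and $b-1$ lower half-planes. A simple pole owns one half-cylinder, upper or lower according to the sign of its residue.

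A *corner* is an occurrence of a marked point on the boundary of a piece. Around a marked point the corners are alternately upper and lower. The *dual graph* has the poles as vertices, and the edge lengths form a positive flow on it with divergence $r$.

A *tree* is a real differential on $\mathbb P^1$ with a single marked point. Its dual graph is a tree, so we may speak of its leaves. Its *order* is the total order of its poles, and it is *odd* or *even* accordingly. It is *bare* if it has only one pole. A tree with given poles and residues exists whenever some pole is not simple and some residue is nonzero [GT21, Theorem 1.2].

A *forest* $F$ is a disjoint union of trees that together carry the given poles and residues. Let their orders be $\beta_1,\dots,\beta_k$. A *state* over $F$ consists of a differential $Z\in\mathcal Z$ and, for each $j$, one of the $\beta_j-1$ prong-matchings between its $j$-th pole and the marked point of the $j$-th tree. This is a multi-scale differential [BCGGM] with lower level $Z$. Bare trees are unstable and are contracted, so their prong-matchings are immaterial. A *family* is a connected component of the space of states over $F$.

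**Lemma 2.2.** *Consider a multi-scale differential of type $\mu$ without horizontal nodes, whose top level consists of spheres carrying the poles with residues $r$, bare trees being contracted. Suppose that it satisfies the global residue condition as though these poles were absent. Then it lies in the closure of exactly one component of $\mathcal F_r$, and this component is locally constant.*

*Proof.* The local coordinates of [BCGGM] are the smoothing parameters and the rescaled periods of the levels. Take a basis of the span of the loops around the poles that is adapted to the levels, and include its periods among the coordinates. For basis elements below the top level, the prescribed period is zero, and this is the assumed residue condition. Thus $\mathcal F_r$ is defined by fixing some period coordinates, with the smoothing parameters free (compare [CMZ, Proposition 4.2]). Its closure is locally smooth, with normal crossing boundary. ∎

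We say that the component *contains* such a multi-scale differential.

**Lemma 2.3.** *Every component of $\mathcal F_r$ contains a state.*

*Proof.* A saddle connection whose period is constant along $\mathcal F_r$ is horizontal. So a general differential in the component has no vertical saddle connection. Contracting the vertical direction in its infinite zippered rectangle decomposition [Bo15] gives a real differential.

Let $w$ be its flow, and let $w_0$ be a vertex of the polyhedron of nonnegative flows with the same divergence. The support of $w_0$ has no cycle, so the same pieces glued with lengths $w_0$ form a forest. As $\varepsilon\to0$, the differentials with lengths $w_0+\varepsilon(w-w_0)$ converge to a state over this forest. Its lower level is formed by the remaining edges. ∎

## 3. Differentials on the Riemann sphere

This section applies to any collection of poles with real residues of sum zero, nonzero at the simple poles.

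### 3.1. Curves and triangles

A *two-pointed forest* is defined like a forest, except that one *active* component has two marked points $y,z$ and need not be real. The other trees are *passive*. Write $\kappa_1-1$ and $\kappa_2-1$ for the orders of $y$ and $z$, so that the active component has order $\kappa_1+\kappa_2$. Varying the period from $y$ to $z$ sweeps out a connected Riemann surface. We call it a *curve*, or a *$\kappa$-curve* if $\kappa_1=\kappa$.

The height $\operatorname{Im}\int\omega$ is single-valued. If $y$ and $z$ have different heights, they lie on opposite sides of some horizontal strips or of a cylinder; we call these *strips* in both cases. Every saddle connection from $y$ to $z$ crosses a strip. It can be shrunk by shearing and compressing all strips equally.

The limit is a forest $F$, together with a lower-level residueless sphere $W$ that contains $y,z$ and is attached to a set $S$ of trees. We say that the curve *passes through* $F$. The sphere $W$ has $|S|$ parallel saddle connections. Consecutive ones form angles $2\pi C_j$ at $y$ and $2\pi(\beta_j-C_j)$ at $z$. All integers $0<C_j<\beta_j$ with sum $\kappa_1$ occur; see [GT21, §3.2] and [Lee, §2]. Conversely, $F$, $W$ and prong-matchings determine a curve.

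The complement of the real locus in a curve consists of half-planes and half-cylinders, whose boundaries are connected. Hence any two forests on a curve are joined by a sequence of real segments.

Write $\ell(u)\in(0,\infty]$ for the length of the separatrix with germ $u$. If it is an edge, write $\bar u$ for its other germ.

**Lemma 3.1.** *Let $W$ be attached to $F$, and let $u$ be a germ of an edge $e$ of a tree $T\in S$. After rotating $W$ and smoothing, a strip contains a right triangle with the following sides:*

- *a short vertical saddle connection $\gamma$ of $W$;*
- *a closed horizontal saddle connection $e'$ of length $\ell(u)$, following $e$ from $u$ to $\bar u$;*
- *a saddle connection $\gamma'$ from $y$ to $z$.*

*Neither side of the strip meets a marked point earlier. The poles between $\gamma$ and $\gamma'$ are those of $T$ on one side of $e$, possibly together with whole trees.*

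*Proof.* Make the saddle connections of $W$ vertical. Each crosses an infinite strip, and each pole of $W$ receives one rightward and one leftward end of a strip. After rotating by full turns, one of these ends continues along $u$.

In the smoothing, this strip follows $e$ and returns to $W$ along the prong matched with $\bar u$. Some separatrix of $W$ is asymptotic to that prong. It has the height of $y$ or of $z$, so it is a side of the strip. That side closes up into $e'$. Its length is a sum of residues close to $\ell(u)$, hence equal to $\ell(u)$. The last assertion holds because $e'$ follows $e$. ∎

### 3.2. Joining forests

**Proposition 3.2.** *Suppose that $\kappa=2$, or that $\kappa\ge3$ and all poles have order at least $\kappa$. Then forests exist, and any two are joined by a chain of $\kappa$-curves.*

*Proof.* We use induction on the number of poles. If there are at most two poles, or all residues vanish, there is exactly one forest. Otherwise call a pole *upper* if it owns an upper piece. By symmetry we may assume that there are two upper poles.

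*Step 1: splitting.* Merge two upper poles $P,Q$ into a pole $M$ of order $b_P+b_Q-\kappa+1$ and residue $r_P+r_Q$. The new collection satisfies the hypothesis.

Take a real differential with pole $M$, and a boundary point $A$ of an upper piece of $M$. For a second such point $B$, cut along the vertical rays from $A$ and $B$ and reglue crosswise. This divides $M$ in two. For exactly one $B$, the part on the left of the first ray has the order and residue of $Q$. Insert $\kappa-2$ slit planes along the seam in the other part, which then becomes $P$.

This *split* identifies $A$ and $B$ if they are distinct points of the surface. Otherwise it separates that point into two and disconnects the sphere. So the split of a forest is a forest if $A$ or $B$ is a corner, and is otherwise a two-pointed forest with $\kappa_1=\kappa$. Moving $A$ along the boundary of its piece therefore gives a chain of $\kappa$-curves.

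If $M$ is not simple, this chain continues through its lower half-planes. When neither $P$ nor $Q$ is simple, use downward rays. When one of them is simple, attach its half-cylinder to a half-strip inserted along the downward ray from $A$. Far out on a half-line, the upward and downward constructions give the same surfaces. Hence all forests obtained by splitting one given forest are joined. Let $[P,Q]$ be the set of forests obtained from all merged forests.

*Step 2: the forests of $[P,Q]$ are joined.* By induction it suffices to lift a real segment joining two merged forests. The corners persist along this segment.

If $M$ has a corner not at $y$, split there throughout. The period between two corners at the same marked point is constant. So the result is a chain of $\kappa$-curves, passing through a forest whenever $B$ meets $y$.

Suppose instead that all corners of $M$ are at $y$. This is impossible for $\kappa\ge3$, since $M$ then has more than $2\kappa$ corners. For $\kappa=2$, two of the four separatrices at $y$ are edges to $z$, one vanishing at each end of the segment. So $M$ is a simple pole bounded by a loop at $y$, and the segment slides the leaf $M$ along an edge. After splitting, $P$ and $Q$ are adjacent leaves, and we slide them one at a time.

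*Step 3: every forest lies in some $[P,Q]$.* Say that $P$ is *next to* $Q$ if the following two conditions hold.

- Some $\kappa-1$ consecutive upper corners belong to $P$ and are separated by slit planes.
- An upper corner adjacent to them belongs to $Q$, or $Q$ lies in another tree.

Removing the planes and regluing two rays shows that such a forest lies in $[P,Q]$. Conversely, $P$ is next to $Q$ in every upward split at a corner. Every forest has such a pair. For $\kappa=2$ this holds because there are two upper poles. For $\kappa\ge3$, take $P$ to be a leaf.

*Step 4: the sets $[P,Q]$ are linked.* For $\kappa=2$ we have $[P,Q]=[Q,P]$, so in all cases we may assume that there is a third upper pole $U$. Take a merged forest in which $U$ is next to $M$, and split at the corner of $M$ witnessing this. Using that corner as $A$ or as $B$ makes $U$ next to either one of $P$ and $Q$. Thus $[P,Q]$ meets both $[U,P]$ and $[U,Q]$. These relations link all ordered pairs. ∎

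### 3.3. Avoiding symmetric curves

A forest is *trivial* if all its trees have order $2$. A curve is *bad* if $\kappa_1=\kappa_2$ and all passive trees have order $2$. Every $2$-curve through a trivial forest is bad.

**Proposition 3.3.** *If $\beta\ne4$, any two nontrivial forests are joined by $2$-curves that are not bad.*

*Proof.* We may assume $\beta\ge6$, since otherwise no $2$-curve is bad. A tree of order $2$ is a plane or a cylinder with a marked point. Its *length* is the length of its separatrices.

Given parallel separatrices of lengths $\ell,w$ in different components, not both infinite, slit them along a length $\tau$ and reglue crosswise. This creates a simple zero at the end of the slit, which rejoins the marked point at $\tau=\min(\ell,w)$. If $\ell\ne w$, only one saddle connection vanishes there, so the result is connected.

*Bad segments between nontrivial forests.* Let $F_1,F_2$ be the ends of such a real segment. They arise from one non-real $Y$ by shrinking saddle connections $\gamma_1,\gamma_2$, each of which shrinks alone. Let $w$ be the length of a passive tree.

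Suppose that the active component has a horizontal separatrix of length different from $w$. Slit and reglue it with that tree; the strips are unchanged. For maximal $\tau$ we obtain a $2$-curve with active component of order $6$. Shrinking $\gamma_i$ for each $\tau$ joins this curve to $F_i$ through $2$-curves of order $6$.

Suppose that all separatrices have length $w$. If $w=\infty$, the active component has no simple pole, hence at most two poles, and $F_1=F_2$. Otherwise all its poles are simple, and it has a cylinder bounded by segments of length $w$. Since $\gamma_1$ shrinks alone, there is one segment on each side. Again $F_1=F_2$.

*Trivial forests.* Let $F$ be trivial, with lengths $w_i$. The real segments from $F$ lead to the forests $F_{ij}$ obtained by slitting trees $i$ and $j$. The forest $F_{ij}$ is nontrivial exactly when $w_i\ne w_j$. If all lengths are equal, every forest is therefore trivial by Proposition 3.2.

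Otherwise take $w_i\ne w_j$ and a third tree $l$ for which $F_{jl}$ is defined. Perform the regluings $(i\,j)$ and $(j\,l)$ on slits of independent lengths, composing them where they overlap. We obtain a rectangle of surfaces with vertices $F,F_{ij},G,F_{jl}$.

The side from $F_{ij}$ to $G$ consists of $2$-curves of order $6$, because only one saddle connection vanishes when the first slit reaches its full length. If $w_j\ne w_l$, the same holds for the side from $F_{jl}$ to $G$. If $w_j=w_l$, then $G$ is a nontrivial neighbour of the trivial forest $F_{jl}$.

Hence all nontrivial neighbours of $F$, and of the trivial forests adjacent to $F$, are joined without bad curves. This bypasses every run of trivial forests in a chain given by Proposition 3.2. ∎

### 3.4. A loop

**Lemma 3.4.** *Let $I$ be a set of non-simple poles of total order $b_I$, and suppose that $|I|\le\kappa_1\le b_I-|I|$. Suppose that a tree exists after merging $I$ into one pole of order $b_I-\kappa_1+1$. Then some $\kappa_1$-curve without passive trees contains a loop that fixes the prongs at $z$ and shifts those at $y$ by $\pm b_I$.*

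*Proof.* Put $y=0$ and $z=\infty$, and consider
$$\zeta^{\kappa_1-1}\prod_{i\in I}(\zeta-\varepsilon u_i)^{-b_i}\prod_{j\notin I}(\zeta-p_j)^{-b_j}\,d\zeta ,$$
where one $u_i$ is normalized to $1$ and $b_j=1$ is allowed. At $\varepsilon=0$, let the $p_j$ define the given tree. Let the $u_i$ define a residueless sphere with zero of order $\kappa_1-1$ at $0$, which exists by §3.1.

Multiply the residue equations for $i\in I$ by $\varepsilon^{b_I-\kappa_1}$, and omit one of them. At $\varepsilon=0$ the Jacobian of the system in $(u,p)$ is block triangular. Its diagonal blocks are invertible by period coordinates. So there are solutions $u(\varepsilon),p(\varepsilon)$ on a disc. As $\varepsilon$ circles $0$, the leading coefficient at $\infty$ is constant, and the one at $0$ winds $-b_I$ times. ∎

## 4. The non-hyperelliptic components

### 4.1. Admissible states

A state with non-hyperelliptic lower level lies in a non-hyperelliptic component. The next lemma is the converse.

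**Lemma 4.1.** *If every state in a component $\mathcal C$ has hyperelliptic lower level, then $\mathcal C$ is hyperelliptic.*

*Proof.* Take a state $(F,Z)$ in $\mathcal C$. Through the prong-matchings, the involution $\sigma$ of $Z$ permutes the germs of separatrices of $F$. It preserves their cyclic orders and reverses their directions. It suffices to prove that
$$\ell(\sigma u)=\ell(u),\qquad \sigma\bar u=\overline{\sigma u}$$
for every germ $u$ of an edge. Indeed, $\sigma$ then extends to $F$, and an equivariant smoothing is hyperelliptic.

Let $u$ belong to the tree $T$. Deform $Z$ to a real differential. Its flow is a circulation, so some directed cycle passes through the pole attached to $T$. Shrinking all other edges gives a two-level limit $W\cup Z'$, with $W$ as in §3.1.

The involution negates the period from $y$ to $z$, so it exchanges these points. Therefore $Z'$ is connected and attached at both; otherwise $g$ would be zero. The induced bijection $\iota$ between the corners at $y$ and at $z$ is determined, through the prong-matchings, by $\sigma|_{Z'}$.

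Take the triangle $\gamma,e',\gamma'$ of Lemma 3.1, and shrink $\gamma'$ while keeping $Z'$ fixed. By hypothesis, the new lower part $W_1\cup Z'$ has an involution $\sigma_1$. On $Z'$, the product $\sigma\sigma_1$ acts trivially on homology and fixes both nodes and the zeros. By the Lefschetz formula it is the identity.

Thus $\gamma'$, like $\gamma$, has a parallel companion of the same length joining the $\iota$-images of its corners. The two companions share a corner, so they lie in one strip. That strip runs along $\sigma u$ and meets a marked point at distance $\ell(u)$. Hence $\ell(\sigma u)\le\ell(u)$, and equality follows by symmetry. The horizontal side of the companion triangle ends at the image of the corner where $e'$ ends. This gives $\overline{\sigma u}=\sigma\bar u$. ∎

Call a curve, or a sphere $W$ defining it, *forbidden* if the curve is bad, $g=1$, and the zeros are symmetric.

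**Lemma 4.2.** *For a curve that is not forbidden, there is a lower part $Z'$ with the following properties at every forest on the curve.*

1. *For all prong-matchings, $W\cup Z'$ smooths to a non-hyperelliptic element of $\mathcal Z$. If $g=1$, its rotation number divides $\kappa_1$.*
2. *Let $\mathcal D$ be a non-hyperelliptic component of $\mathcal Z$. If $g=1$, assume that $\operatorname{rot}\mathcal D$ divides $\kappa_1$. If $g\ge2$ and all orders are even, assume that $\kappa_1$ is even. Then the smoothing lies in $\mathcal D$ for some prong-matching at $y$.*

*For $(12;-3^4)$, assertion 2 holds when $|S|=2$, with $Z'$ depending on $\mathcal D$.*

*Proof.* Form a tree whose dual graph is a path. Its ends are poles of orders $\kappa_1+1$ and $\kappa_2+1$ with residues $\pm1$, to be attached to $y$ and $z$. Its inner vertices are residueless poles, to be attached to the passive trees. At each inner vertex, take the angle between the left ends of the two edges to be $2\pi$. The marked point has order $\beta$. Unless $g=n=1$, attach to it a differential in $\Omega\mathcal M_{g-1}(a_1,\dots,a_n;-\beta-2)$, chosen non-hyperelliptic if $g\ge2$. This is $Z'$.

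Suppose that $W\cup Z'$ is a limit of hyperelliptic differentials. Then $g=1$ and the zeros are symmetric. The involution exchanges $y$ and $z$, so $\kappa_1=\kappa_2$. It also exchanges the left and right ends of the edges of the path, so all passive trees have order $2$. Thus the curve is forbidden. The neck at $y$ has index $\pm\kappa_1$, which completes the proof of 1.

Changing the prong-matching at $y$ changes by one the index of a loop through both nodes. For $g=1$ this realizes each rotation number allowed in 2. For $g\ge2$ it realizes both parities, by (P2). Now apply Theorem 2.1. For $(12;-3^4)$, we may also exchange the two inner vertices of the path. ∎

For a non-hyperelliptic component $\mathcal C$, put $\kappa=\max(2,\operatorname{rot}\mathcal C)$ if $g=1$, and $\kappa=2$ if $g\ge2$. If $\kappa\ge3$, it divides every entry of $\mu$. A state is *admissible* for $\kappa$ if $Z$ is non-hyperelliptic and, when $g=1$, we have $\max(2,\operatorname{rot}Z)=\kappa$.

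**Lemma 4.3.** *The component $\mathcal C$ contains an admissible state.*

*Proof.* For $g\ge2$ this is Lemma 4.1. For $g=1$, choose a state in $\mathcal C$ with $Z$ non-hyperelliptic and $\rho=\operatorname{rot}Z$ minimal. The number $\operatorname{rot}\mathcal C$ is the gcd of $\rho$ and the orders of the poles. So we must show that $\rho$ divides these orders if $\rho\ge3$.

Let $e$ be an edge of a tree $T$. Choose $W$ with $\kappa_1=\rho$, attached to $T$ alone if the order of $T$ exceeds $\rho$, and to $T$ and one other tree otherwise. If $W$ were forbidden, we would have symmetric zeros and $\beta=2\rho$, contrary to Theorem 2.1. By Lemma 4.2, we can deform $Z$ to $W\cup Z'$.

Apply Lemma 3.1 and shrink $\gamma'$. We obtain another state in $\mathcal C$ with non-hyperelliptic lower level. Its rotation number divides $\rho$, so it equals $\rho$ by minimality.

Close up $\gamma$ and $\gamma'$ by parallel arcs in $Z'$. The resulting nonseparating loops lie in the two respective lower levels, so their indices are multiples of $\rho$. The indices differ by the total order of the poles between $\gamma$ and $\gamma'$. Hence each side of $e$ has total order divisible by $\rho$. This holds for every edge, and $\rho$ divides the order of every tree. So it divides the order of every pole. ∎

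### 4.2. The families over a forest

When the zeros are even, we define the parity of the states over $F$ by fixing prongs at the non-simple odd poles of its trees.

**Lemma 4.4.** *There are at most two admissible families over a forest.*

1. *Let $\kappa=2$. If some zero is odd, there is at most one family. Otherwise distinct families have distinct parities.*
2. *Let $\kappa\ge3$. If there are two families, then there are at least two odd trees and none of them is bare. The families are exchanged by any shift of the prong-matchings whose sum over the odd trees is odd.*

*Proof.* Fix an admissible component $\mathcal D$ of $\mathcal Z$. The exceptional components of $(12;-3^4)$ do not occur, because $\kappa=3$ would make all trees bare. Let $G\subset\mathbb Z^k$ be the group of shifts preserving the families over $\mathcal D$. It contains $(\beta_j-1)e_j$, and $e_j$ for a bare tree. Rotating $Z$ shows that it contains $\sum e_j$.

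If $W$ satisfies Lemma 4.2(2), rotating $W$ alone gives
$$\operatorname{lcm}(\kappa_1,\kappa_2)\sum_{j\in S}e_j\in G .$$
This also holds if $W$ is forbidden, since the other trees then have order $2$.

Take $S=\{j\}$ for a tree that is not bare. If $\kappa=2$, the choice $\kappa_1=2$ gives $2(\beta_j-2)e_j\in G$. If $\kappa\ge3$, the choices $\kappa_1=\kappa$ and $\kappa_1=2\kappa$ give $(\beta_j-\kappa)e_j\in G$ and $2(\beta_j-2\kappa)e_j\in G$. When the required $W$ does not exist, the coefficient is zero. Reducing modulo $\beta_j-1$, we get $2e_j\in G$ in all cases. Thus $e_j\in G$ for even trees.

For two odd trees, take $S=\{i,j\}$, with $\kappa_1=3$ if $\kappa=2$ and $\kappa_1=\kappa$ otherwise. The lcm is odd, so $e_i+e_j\in G$.

Hence $\mathcal D$ carries one family if all trees are even, and at most two otherwise. Moreover, $\mathcal D$ is unique unless $\kappa=2$ and all zeros and trees are even. Together with (P1) and (P2), this proves everything except the assertion about an odd zero.

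So let $\kappa=2$ and $a_1$ be odd, and suppose that there are two families. The number of odd trees is then even and positive. Thus $a=\sum a_i$ is even and $\beta\ge2k+2$. Let $\mathcal D_0$ be the admissible component with the same poles and one zero of order $a$. Its two families have opposite parities and are exchanged by shifting an odd tree. Breaking up the zero therefore maps them to the two families over $\mathcal D$.

Choose even numbers $\kappa_1,\kappa_2$ with sum $a$, taking $\kappa_1=2$ if $g\ge2$ and $\kappa_1\in\{k,k+1\}$ if $g=1$. By [GT21, Theorems 1.1 and 1.2], there is a residueless $V$ of genus $g-1$ with the given poles and zeros of orders $\kappa_i-1$. Attach to these zeros the points $0,\infty$ of the sphere
$$\zeta^{-\kappa_1-1}\prod_i(\zeta-\zeta_i)^{a_i}\,d\zeta .$$
Let $\lambda\in\mathbb Z/\kappa_1$ denote the prong-matching at $0$. When the $\zeta_i$ coincide, we obtain states with one zero, whose parity alternates with $\lambda$ by (P2). Moving $\zeta_1$ around $0$ changes $\lambda$ by $a_1$. We reach a contradiction once $\lambda$ and $\lambda+a_1$ both give $\mathcal D_0$.

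If $\kappa_1\ne\kappa_2$, all these states are non-hyperelliptic. In genus one their rotation number is $\gcd(\lambda,\kappa_1,\beta_1,\dots,\beta_k)$, for a suitable origin of $\lambda$. Only odd primes can divide it, so the Chinese remainder theorem provides $\lambda$.

If $\kappa_1=\kappa_2$, then $g=1$, the trees have orders $(3,3,2^{k-2})$, and $\kappa_1=k+1\ge4$. The rotation number is always $1$. The two triple poles of $V$ have different angles $C_j$, so no nontrivial automorphism of $V$ fixes both zeros. Hence at most one $\lambda$ is hyperelliptic, and a suitable $\lambda$ exists. ∎

### 4.3. Proof of Theorem 1.1

Fix $\kappa$. Let $A(F)$ be the set of components containing an admissible state over $F$. By Lemma 4.3, we must determine the union of these sets.

**Uniqueness for $\kappa=2$.** Glue $Z'$ to a $2$-curve that is not forbidden. At every forest on the curve, the two prong-matchings at $y$ give admissible states. They have opposite parities if the zeros are even. By Lemma 4.4 they represent all admissible families, so $A(F)$ is constant along the curve.

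If $g=1$ and the zeros are symmetric, trivial forests carry no admissible state. Set aside the subcase $\beta=4$. In every other case, Propositions 3.2 and 3.3 show that all nonempty $A(F)$ equal one set $A$. There are three possibilities.

- If a zero is odd, $A$ has at most one element.
- If $\mu$ is of even type, the elements of $A$ are distinguished by parity. For $g=1$ and $s=0$, parity distinguishes the rotation numbers $1$ and $2$.
- If the zeros are even and some $b_j$ is odd, apply Lemma 3.4 with $I=\{j\}$ and $\kappa_1=2$. Its loop exchanges the two prong-matchings at $y$, so $|A|=1$.

**The subcase $g=1$, $\beta=4$ with symmetric zeros.** Admissible states consist of a single tree and a $Z$ of rotation number $1$. Each tree carries one such family. If there are two poles, there is one tree and hence one component.

Otherwise $\mu$ is of even type. Exactly one $2$-curve passes through each forest, so Proposition 3.2 shows that there is only one curve. Glue it to the $Z'$ constructed in Lemma 4.2. The two prong-matchings give two components of opposite parities. At each tree they realize $\operatorname{rot}Z=1$ and $\operatorname{rot}Z=2$, so these two components contain all admissible states.

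If there is no profile, both are non-hyperelliptic. If there is a profile, we are in case b) or c). In b) there is no tree. In c) the tree $F_{12}$ of §3.3 is symmetric, so its state with $\operatorname{rot}Z=2$ is hyperelliptic. Exactly one non-hyperelliptic component remains.

**Uniqueness for $\kappa\ge3$.** If an admissible state exists, no $\kappa$-curve is forbidden, by Theorem 2.1. Lemma 4.2 then gives $A(F)\cap A(F')\ne\emptyset$ for forests on a common $\kappa$-curve. Indeed, the rotation number of the new lower level divides $\kappa$ and is a multiple of that of the component. By Proposition 3.2, it suffices to prove $|A(F)|=1$.

Suppose that $F$ carries two families, and let $T,T'$ be odd trees. Along a $\kappa$-curve for which $T'$ is passive, shifting $T'$ produces all families, so $A$ is constant. We may therefore replace $T$ by any forest on its poles. Make its residueless poles bare. If one of them is odd, Lemma 4.4 finishes the proof.

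Otherwise the remaining poles of $T$ have nonzero residues and odd total order. Among them there is a set $I$ with $|I|\le3$ whose total order is odd and at least $3\kappa$. To find it, take an odd and an even pole, or else three odd poles.

Apply Lemma 3.4 to these remaining poles, with $\kappa_1=2\kappa$. Then $\kappa_2$ is an odd multiple of $\kappa$. At a forest on this curve, Lemma 4.2 gives an admissible state. The loop shifts the prong-matching at $y$ by $\kappa$ modulo $2\kappa$. Rotating $W$ through $\kappa_2$ turns undoes this shift, restores the matching at $z$, and shifts each tree of $S$ by $\kappa_2$. An odd number of these trees are odd. By Lemma 4.4, all admissible families over this forest lie in one component.

**Existence.** If $g=1$ and $s=0$, take a forest with one tree. Theorem 2.1 supplies every rotation number except the one in a), which it excludes over every forest.

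In the other cases, every forest carries an admissible state, unless $g=1$, the zeros are symmetric and the forest is trivial. By §3.3, all forests are trivial exactly when the poles and residues are as in b).

For even type, both parities occur over a forest carrying an admissible state. This follows from (P2) if it has an odd tree. Otherwise it follows from (P1) and Theorem 2.1, unless $(g,\beta)=(1,4)$ or $(2,2)$. The first case was treated above, and the second is the remaining case of c). ∎

## 5. The hyperelliptic components

### 5.1. Symmetric forests

Fix a profile. The square of a hyperelliptic differential descends to a quadratic differential on $\mathbb P^1$ with one zero. Its poles are of two kinds.

- There are $2g+n\ge3$ *sites*, the images of the fixed points other than the zero. A site has odd order $m=b+1$ if it comes from a pole of order $b$. Otherwise it is *regular*, and $m=1$.
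- There are *pairs*, of order $m=2b$, coming from exchanged poles. A pair with $m=2$ is a *cylinder*.

All states in a hyperelliptic component are symmetric, and we describe them in the quotient. An invariant tree gives a tree *rooted* at one site. Two exchanged trees give a *free* tree. A regular site lying on the lower level counts as a bare rooted tree. Any other tree $T$ has $m(T)-2$ corners, where $m(T)$ is its total order in the quotient. The edge lengths are constrained by the residues at the pairs, and are unconstrained at the sites.

Join two sites by a path passing through at most one free tree, so that the path contains a pole of the lower level. Attach the other sites to such a pole by much shorter edges, and place the other free trees along one of these. The double cover defines a symmetric degeneration $W\cup Z'$. By Theorem 2.1(1), every symmetric state over the forest deforms to it, with some prong-matchings.

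Smoothing $W$ joins the chosen trees by short edges. Rotating $W$ through $\pi$ moves every end of these edges by one corner. In particular, one end can always be prescribed. We use two operations.

**Transfers.** A *branch* is a side of an edge that contains no site. A branch of a rooted tree can be transferred to any other site $v$: join the two sites, apply Lemma 3.1, and shrink $\gamma'$. The disc cut off by $e'$ is disjoint from its image under the involution, so it contains exactly the branch. Afterwards, the branch and the old tree at $v$ form the new tree at $v$, possibly with some free trees. Repeated transfers empty any site onto any other.

Either side of an edge of a free tree can likewise be transferred to $v$, with the other side going to a second site. To do this, join the sites through the free tree with angle $C_j=1$. The two strips then leave along consecutive germs. The triangle on the side opposite the corner between them cuts off the branch away from that corner. We prescribe this branch by rotating $W$.

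**Shifts.** Let $T$ be a rooted tree. Consider the boundary points of Lemma 2.2 that have $T$ as a top-level component. Let $H(T)\subset\mathbb Z$ be the group of shifts of its prong-matching, counted in corners, that preserve the connected component of this set. Shifts by single corners make sense because $T$ has an odd number of corners. Operations on other trees do not change $H(T)$.

Rotating a symmetric $W$ through $\kappa_1=\kappa_2$ turns restores its nodes with $Z'$. It shifts each tree attached to $W$ by
$$\sum_{T'\text{ on the path}}m(T')-2\qquad\text{corners.}\tag{5.1}$$
Empty a site $x$ onto a third site, and then join $T$ to $x$, directly or through a bare pair. Formula (5.1) gives
$$m(x)\in H(T)\quad\text{for every other site }x\text{ and every bare pair }x.\tag{5.2}$$

### 5.2. Profiles without fixed poles

Here all sites are regular, so (5.2) gives $H(T)=\mathbb Z$. For a free tree, empty two sites and join them through it. By (5.1), we can then shift its prong-matching by one turn. Thus all symmetric states over a forest lie in one component, and every transfer is available with any position of the short edges.

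Fix sites $o,v,v'$, and list the pairs with nonzero residue as $P_1,P_2,\dots$. Let $\Sigma_0$ be the bare site $o$. Define $\Sigma_j$ by placing $P_j$ alone on $v$ and transferring it to the tree of $\Sigma_{j-1}$ at $o$, in one fixed way. The last $\Sigma_j$, completed by bare trees, is a symmetric forest. It gives a component by Theorem 2.1(1).

For uniqueness, it suffices to show that in a forest containing $\Sigma_{j-1}$ we can bring $P=P_j$ alone onto a site without touching $\Sigma_{j-1}$.

While $P$ is not a leaf, transfer away a branch not containing it. If its tree is free, first empty the site that will receive the part containing $P$. The tree containing $P$ gets smaller each time, so $P$ becomes a leaf. If its tree is now free, empty $v$ and transfer $P$ there.

Otherwise we may call its site $v'$, and suppose that its neighbour is a pair $Q$. Delete $P$ and the half-strip of $Q$ standing on their common edge. In the reduced forest, empty $v$ onto $v'$. Transfers deform only strips, so a vertical ray from a corner of $Q$ to $Q$ persists. Reinserting $P$ and the half-strip along this ray gives transfers of the original forest. At the end, $v$ is empty and $P$ is still a leaf, so we can transfer it to $v$.

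### 5.3. Profiles with a fixed pole

Fix a non-regular site $o$ and two further sites $v,v'$. Order the pairs with nonzero residue, cylinders first. A *stack* is a tree at $o$ whose pairs are all leaves attached to $o$, lying in this order between two consecutive half-lines.

**Lemma 5.1.** *Suppose that the tree at $o$ is a stack and that $P$ is a leaf of the tree at $v$. Suppose that either $P$ is the only pair in this tree and is not a cylinder, or the only other pair is a cylinder. Then $P$ can be moved to its place in the stack.*

*Proof.* The leaf $P$ has $m(P)/2$ corners of the same type, upper or lower, as those bordering its edge. They are spaced two apart. Suppose that the short edge joins one of them to the required corner of $o$. Lengthening it shortens the old edge of $P$ and no other edge. When that edge vanishes, $P$ is in its place.

It remains to arrange this position. Let $x$ be the total order of the pairs at $v$, so that their tree has $m(v)+x-2$ corners. By (5.2) we can shift the stack by $m(v)$. So the relative position of the two ends can be changed by any multiple of the odd number $e=\gcd(m(v),x-2)$. In the first case $e$ divides $m(P)-2>0$, and in the second it divides $m(P)$. Hence $e\le m(P)/2$, and the corners above represent every class modulo $e$. ∎

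**Lemma 5.2.** *Every component contains a state in which all pairs with nonzero residue are in the stack, except that one cylinder, if there is any, is alone on $v$. All other trees are bare.*

*Proof.* Begin by emptying $o$ and $v$. Suppose that $o$ carries a stack, that $v$ carries at most one cylinder $c$, and that some other tree is not bare. Transfer one of its leaves $P$ to $v$.

If $P$ is alone, keep it there when it is a cylinder, and otherwise apply Lemma 5.1. If $c$ is present and $P$ is a leaf of the tree at $v$, apply Lemma 5.1. Three cases remain.

- If $P$ is not a cylinder, then $c$ is a leaf of the tree at $v$, or $P$ and $c$ form a free tree. Transfer $c$ to $v'$, leaving $P$ alone on $v$, and apply Lemma 5.1.
- If $P$ is a cylinder and $c$ is a leaf of the tree at $v$, apply Lemma 5.1 to $c$.
- If two cylinders form a free tree, join $v$ to $o$ through it. Lengthen the new edges until its edge vanishes. One cylinder goes to $v$, and the other to a prescribed corner of $o$. We can choose which, since a full circuit of the stack exchanges them.

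Within every two rounds the stack grows, so the process terminates. ∎

*Proof of Theorem 1.2.* Section 5.2 treats profiles without fixed poles. For the others, the forest of Lemma 5.2 gives a component by Theorem 2.1(1). It remains to count.

If there is no cylinder, only one tree is not bare. Rotating $Z$ shows that there is one family. If there is one cylinder and $v$ is regular, the same holds, since the tree at $v$ has one corner. If there is one cylinder and $v$ is not regular, repeat the procedure with the stack at $v$, starting from that cylinder. We again reach a fixed forest with one non-bare tree.

Suppose that there are at least two cylinders. We can choose the one left on $v$. Indeed, move the desired one from the stack to $v'$ by reversing the deformation in Lemma 5.1. By (5.1), the trees at $v$ and $v'$ can be shifted together by $m(v)+m(v')+2$, which amounts to shifting the stack. Together with (5.2), this allows every shift of the stack. So we can put the cylinder from $v$ in its place, and then transfer the other one to $v$.

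The forest is now fixed. Its symmetric families are permuted transitively by shifts of the tree $T$ at $v$, which has $m(v)$ corners. By (5.2), $H=H(T)$ contains the orders of all sites and all bare pairs. Its index is therefore odd, and it equals $1$ if some site is regular.

Assume that no site is regular. Take a run of consecutive leaves of the stack, of total order $x$. Attach a short edge from $v'$ at one end of this run, so that its strip follows their edges. Shrinking the saddle connection to the other end of the run moves exactly these leaves onto $v'$.

Now join $v$ to $v'$ and repeat the rotation (5.1) $m(v')+x-2$ times. This restores the tree at $v'$, so
$$(m(v)+m(v')+x)(m(v')+x-2)\in H,\qquad\text{hence}\qquad x(x-2)\in H .$$

If there are at least three cylinders, take $x=4$. Then $H=\mathbb Z$, and there is one component.

If there are exactly two cylinders, so that $s=4$, let $x$ be the total order of an initial run of the leaves following the cylinder in the stack. Both $x(x-2)$ and $(x+2)x$ lie in $H$, so $x\in H$. Thus $H$ contains the order of every site and of every pair other than the two cylinders. Their gcd is $\delta$, so there are at most $\delta$ components.

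Finally, take a simple arc joining the two cylinders in the quotient, vertical at both ends. Count its total turning in multiples of $\pi$. Twisting the arc around a cylinder does not change this number. Sliding it across another singularity changes it by the order of that singularity, which is divisible by $\delta$. This includes the zero, since all orders sum to $-4$. The turning modulo $\delta$ is therefore constant on components. Shifting $T$ by one corner changes it by one, so all $\delta$ values occur. ∎
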